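\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}_{2g+1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Negative moments over function fields]{A short proof of bounds for negative moments of quadratic $L$--functions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Florea's upper bounds for the average of $|L(1/2+\beta+it,\chi_D)|^{-k}$ over monic square-free $D\in\F_q[x]$ of degree $2g+1$. The only deep input is Weil's theorem. For $k\geq1$ we obtain the whole theorem, with a smaller power of $g$. For $k<1$ we fall short of the full statement: the polynomial bound is proved for $\beta\gg(\log g)^{7/5-1/k+\epsilon}/g$, and not down to $\beta\gg g^{-1/k+\epsilon}$. The original argument does not reach the omitted range either, and we show that the full statement would imply an open non-vanishing conjecture. We also recover Florea's asymptotic formula for every $k>0$.
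\end{abstract}

\maketitle

\section{Introduction}

On the Riemann Hypothesis, the size of the positive moments of the Riemann zeta-function is well understood. Soundararajan \cite{sound} bounded the $2k^{\text{th}}$ moment by $T(\log T)^{k^2+\epsilon}$, and Harper \cite{harper} showed that the $\epsilon$ can be dropped. These methods extend to families of $L$--functions, and over function fields they are unconditional (see \cite{F4}).

Negative moments are sensitive to individual zeros, so one studies them at a small distance from the critical line. Gonek \cite{gonek} conjectured their size for $\zeta(s)$, and upper bounds in that case are due to Bui and Florea \cite{BF} and to Bui, Florea and Heycock \cite{BFH}.

Here we work with quadratic characters over $\F_q[x]$, with $q$ odd and fixed. Write $\HH$ for the set of monic square-free polynomials of degree $2g+1$. For $k,\beta>0$ and real $t$, put
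\[
I_k(\beta,t)=\frac{1}{|\HH|}\sum_{D\in\HH}\frac{1}{|L(\frac12+\beta+it,\chi_D)|^{k}},
\qquad \alpha=\frac{\log(1/\beta)}{\log g}.
\]
Bui, Florea and Keating \cite{BFK} bounded $I_k$ almost sharply for $k>1/2$ and $\beta\gg g^{-1/(2k)+\epsilon}$. The main theorem of Florea \cite[Theorem 1.2]{florea} states that, when $\log(1/\beta)\ll\log g$,
\begin{align}
I_k(\beta,t)&\ll(\log g)^{k(k+2)/2}g^{k(k+1)/2} &&\text{if }\beta\gg g^{-1/k+\epsilon},\ k\geq3/2,\label{F1}\\
I_k(\beta,t)&\ll(\log g)^{7k/4}g^{5k/4} &&\text{if }\beta\gg g^{-1/k+\epsilon},\ k<3/2,\label{F2}\\
I_k(\beta,t)&\ll q^{g(k\alpha-1+2k\epsilon)} &&\text{if }\beta=o(g^{-1/k+\epsilon}).\label{F3}
\end{align}
(We write \eqref{F3} as in \cite[Section 4.3]{florea}, before $2k\epsilon$ is renamed $\epsilon$.) We prove the following bounds by a single argument.

\begin{thm}\label{main}
Fix $k,\epsilon>0$, and let $\beta>0$ satisfy $\beta\geq g^{-O(1)}$. The following hold uniformly in $t$.
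\begin{enumerate}
\item[(i)] Fix $0\leq b<1/k$. If $\beta\gg\max\{g^{-1/k+\epsilon},(\log g)^{1-b}/g\}$, then
\[
I_k(\beta,t)\ll g^{\frac{k^2}{2(1-kb)}+\epsilon}.
\]
\item[(ii)] For all $\beta$ as above, $I_k(\beta,t)\ll q^{g(\max\{k\alpha-1,0\}+\epsilon)}$.
\item[(iii)] If $k<1$ and $\beta\leq1/g$, then $I_k(\beta,t)\ll g^{O(1)}\exp\big((g\beta)^{-\frac{k}{1-k}-\epsilon}\big)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The bounds \eqref{F1} and \eqref{F3} hold, and so does \eqref{F2} for $1\leq k<3/2$. For $k<1$, the bound \eqref{F2} holds under the additional hypothesis
\begin{equation}\label{extra}
\beta\gg(\log g)^{\frac75-\frac1k+\epsilon}/g.
\end{equation}
\end{cor}

For $k\geq1$, and also for $k<1$ and $\beta\gg\log g/g$, the case $b=0$ improves \eqref{F1} and \eqref{F2} to $g^{k^2/2+\epsilon}$.

\emph{We do not prove \eqref{F2} when $k<1$ and \eqref{extra} fails.} There we have only the weaker bounds of Theorem \ref{main}. The argument in \cite{florea} does not cover this range either. It derives \eqref{F2}, at the end of Section 4.2, by H\"older's inequality from the moment of order $3/2$ at the same shift, and \eqref{F1} controls that moment only for $\beta\gg g^{-2/3+\epsilon}$. We show in Section \ref{remaining} that \eqref{F2} in its full range would imply $100\%$ non-vanishing at every point of the critical line, with a power saving in $g$.

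The omitted range plays no part in the asymptotic formula \cite[Theorem 1.3]{florea}, which we recover for all $k$.

\begin{thm}\label{asymptotic}
Fix $k>0$ and $0<\epsilon<1$. For complex $\beta$ with $\max\{g^{-1/k+\epsilon},\log g/g\}\ll\Re\beta\leq1$,
\[
\frac{1}{|\HH|}\sum_{D\in\HH}\frac{1}{L(\frac12+\beta,\chi_D)^k}=G(q^{-\beta})+O\Big(q^{-(1-\epsilon)g\Re\beta}g^{1+k(k+1)/2}\Big),
\]
where
\[
G(z)=\prod_P\Big(1+\frac{|P|}{|P|+1}\sum_{j\geq1}\binom{k}{2j}\frac{z^{2j\deg P}}{|P|^j}\Big).
\]
\end{thm}

The main term is the quantity written $\zeta_q(1+2\beta)^{\binom k2}A(1;\beta)$ in \cite{florea}.

Section \ref{background} lists the classical facts that we use, and Section \ref{setup} contains the lemmas. Theorems \ref{main} and \ref{asymptotic} are proved in Sections \ref{proof} and \ref{asym}.

To reach $\beta=g^{-1/k+\epsilon}$ one needs moments of sums over primes of total degree almost $4g$, twice what orthogonality allows. In \cite{florea} these come from the quadratic large sieve, which loses a factor $q^{o(g)}$. A Harper-type decomposition of the primes is then run twice to remove the loss, and once more for small shifts. We instead prove the required moment bound directly and with no such loss, by an induction on the degree (Proposition \ref{long}). Two applications of Markov's inequality then give one large deviation estimate (Proposition \ref{tail}) that serves for all $k$ and $\beta$. The large sieve, the decomposition into many intervals, the truncated exponentials and the bootstrapping are no longer needed. An elementary inequality replaces the results quoted in \cite{florea} from \cite{BFK}.

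Several ideas are borrowed. Letting the length of the sum over primes depend on the size of the deviation, and cutting that sum in two, is Soundararajan's method \cite{sound}; large deviations are also used for negative moments in \cite{BFH}. Lemma \ref{logL} is a version of the starting inequality of \cite{BFK,florea}, whose analogue for $\zeta(s)$ is due to Carneiro and Chandee \cite{CC}. We obtain it by integrating the periodic form of a majorant of the Poisson kernel from \cite[Lemma 9]{CCM}; compare \cite{CM}. Reaching degree $4g$ through the functional equation goes back to Rudnick \cite{rudnick} in this family, and is done for moments of fixed order in \cite{ERR,EP}. Our induction, including the cancellation between the squares on the two sides, is modelled on Heath-Brown's proof of the quadratic large sieve \cite{HB}. What makes it short here is that Weil's bound lets us lower the order of the moment at each step.

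\section{Background on quadratic characters}\label{background}

We write $\M_n$ for the set of monic polynomials of degree $n$, and $P$ for a monic irreducible polynomial. We set $|f|=q^{\deg f}$ and $\deg0=-\infty$, and $\mu,\varphi,\omega$ have their usual meanings. For any $D\in\F_q[x]$ and monic $f$, let $\chi_D(f)=(\frac Df)$ be the Jacobi symbol. The symbols $\E$ and $\PP$ refer to the uniform measure on $\HH$, a set of size $q^{2g+1}(1-1/q)$. We take $g$ to be large. Implied constants may depend on $q$, on the fixed parameters and on the constants implied in the hypotheses.

If $\pi(n)$ is the number of primes of degree $n$, then $n\pi(n)\leq q^n$ and $n\pi(n)=q^n+O(q^{n/2})$. Separating the primes of degree at most $\log_qg$ shows that $\sum_{P|D}1/|P|\ll\log\log g$ for $D\in\HH$. For $n\geq\deg f$, the set $\M_n$ covers the classes modulo $f$ evenly, so
\begin{equation}\label{orth}
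\sum_{D\in\M_n}\chi_D(f)=\mathbf 1_{f=\square}\,q^n\frac{\varphi(f)}{|f|}\qquad(n\geq\deg f).
\end{equation}

We quote three standard facts about hyperelliptic curves; see \cite{rosen,rudnick}.

\emph{The Riemann Hypothesis.} For $D\in\HH$ there are $z_1,\dots,z_{2g}$ of modulus $1$ with
\begin{equation}\label{RH}
L(\tfrac12+s,\chi_D)=\sum_{f\text{ monic}}\frac{\chi_D(f)}{|f|^{1/2+s}}=\prod_{j=1}^{2g}(1-z_jq^{-s}).
\end{equation}
Comparison with the Euler product gives
\begin{equation}\label{explicit}
-\sum_{j=1}^{2g}z_j^n=q^{-n/2}\sum_{\deg P\,|\,n}\chi_D(P)^{n/\deg P}\deg P .
\end{equation}

\emph{Weil's bound.} For an even integer $d$, let
\[
\A_d=\{D\in\F_q[x]:\ \deg D<d,\ D\text{ is not of the form }cW^2\text{ with }c\in\F_q\}.
\]
This set is empty for $d\leq0$, and $\HH\subset\A_{2g+2}$. If $D\in\A_d$ and $\psi$ is the quadratic character of $\F_{q^n}$, then $|\sum_{\vartheta\in\F_{q^n}}\psi(D(\vartheta))|\leq(d-2)q^{n/2}$ by \cite[Theorem 5.41]{LN}. At most $2q^{n/2}$ of the $\vartheta$ lie in proper subfields, so
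\begin{equation}\label{weil}
\Big|\sum_{\deg P=n}\chi_D(P)\Big|\leq\frac{d\,q^{n/2}}{n}\qquad(D\in\A_d).
\end{equation}

\emph{The functional equation.} Let $f$ be monic and square-free, of even degree $n\geq2$. Then $\sum_{D\text{ monic}}\chi_D(f)u^{\deg D}=(1-u)\mathcal L^*(u)$, where $\mathcal L^*$ is a polynomial satisfying $\mathcal L^*(u)=(qu^2)^{n/2-1}\mathcal L^*(1/(qu))$. Since $\chi_c(f)=1$ for $c\in\F_q^\times$, the sum of $\chi_D(f)$ over \emph{all} $D$ of degree less than $d$ is $q-1$ times the coefficient of $u^{d-1}$ in $\mathcal L^*$. Hence, for every integer $d$,
\begin{equation}\label{FE}
q^{-d}\sum_{\deg D<d}\chi_D(f)=q^{-n/2}\sum_{\deg V<n-d}\chi_V(f).
\end{equation}

\section{Setup and key lemmas}\label{setup}

Put $X(D)=-\log|L(\frac12+\beta+it,\chi_D)|$, so that $I_k(\beta,t)=\E\,e^{kX}$. To real numbers $c(1),\dots,c(N)$ we attach the sum of \emph{length} $N$
\[
S_c(D)=\sum_{\deg P\leq N}x_P\chi_D(P),\qquad x_P=\frac{c(\deg P)}{\sqrt{|P|}},
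\]
and we write $v=\sum_Px_P^2\leq\sum_nc(n)^2/n$. We first bound $X$ by such a sum.

\begin{lem}\label{logL}
Let $N\geq1$ be an integer and $\lambda=\log(1+\frac1{N\beta})$. There are real numbers $c(n)$, independent of $D$, with $|c(n)|\leq1+2\lambda n/N$, such that for all $D\in\HH$,
\[
X(D)\leq\frac{2g\lambda}{N}+S_c(D)+O\big((1+\lambda)\log\log g\big).
\]
\end{lem}

\begin{proof}
Let $|z|=1$ and $0<r<1$. Since $|1-r^Nz^N|\geq1-r^N$,
\begin{align*}
1+2\Re\frac{rz}{1-rz}=\frac{1-r^2}{|1-rz|^2}&\leq\frac{1-r^2}{(1-r^N)^2}\Big|\sum_{n=0}^{N-1}r^nz^n\Big|^2\\
&=\frac{1+r^N}{1-r^N}+2\sum_{n=1}^{N}\frac{r^n(1-r^{2N-2n})}{(1-r^N)^2}\Re z^n.
\end{align*}
The last fraction lies between $0$ and $r^n+2r^N/(1-r^N)$. We subtract $1$, divide by $2r$ and integrate over $0<r<q^{-\beta}$. As $-\log(1-q^{-N\beta})\leq\lambda$, this gives
\[
-\log|1-q^{-\beta}z|\leq Q(z):=\frac\lambda N+\sum_{n=1}^{N}Q_n\Re z^n,\qquad0\leq Q_n\leq\frac1n+\frac{2\lambda}N.
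\]
With $w=q^{-it}$, it follows from \eqref{RH} that $X(D)\leq\sum_jQ(wz_j)$. By \eqref{explicit}, the sum $\sum_jz_j^n$ is real, and
\[
-\sum_jz_j^n=n\sum_{\deg P=n}\frac{\chi_D(P)}{\sqrt{|P|}}+\mathbf 1_{2|n}+O\Big(q^{-n/6}+n\sum_{\substack{P|D\\ \deg P=n/2}}\frac1{|P|}\Big).
\]
The first term produces $S_c(D)$ with $c(n)=-nQ_n\Re w^n$. The error term contributes $O((1+\lambda)\log\log g)$, because $nQ_n\leq1+2\lambda$. Finally, since $Q\geq-\log2$ on the unit circle, the middle term contributes
\[
-\sum_{2|n}Q_n\Re w^n=\frac\lambda N-\frac{Q(w)+Q(-w)}2\leq\lambda+\log2.\qedhere
\]
\end{proof}

Next we replace a power of $S_c$ by a sum over square-free polynomials. For even $m\geq2$ and complex $\xi=(\xi_P)_{\deg P\leq N}$, define
\[
\Phi(\xi)=m!\,[y^m]\prod_{\deg P\leq N}\big(\cosh(yx_P)+\xi_P\sinh(yx_P)\big)=\sum_fa(f)\prod_{P|f}\xi_P,
\]
where $[y^m]$ extracts the coefficient of $y^m$. Here $f$ runs over monic square-free polynomials of degree at most $mN$, and $|a(f)|=a(f)\prod_{P|f}\operatorname{sgn}x_P$.

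\begin{lem}\label{Phi}
If all $\xi_P$ lie in $[-1,1]$, then
\begin{equation}\label{lower}
\Big(\sum_Px_P\xi_P\Big)^m\leq\Phi(\xi).
\end{equation}
If $v\leq1$ and the $\xi_P$ are complex with $|\xi_P|\leq2$, then
\begin{equation}\label{upper}
|\Phi(\xi)|\leq e^{O(m)}\Big(\Big|\sum_Px_P\xi_P\Big|+\sqrt m\Big)^m.
\end{equation}
\end{lem}

\begin{proof}
In the first case, $\Phi(\xi)$ is the $m^{\text{th}}$ moment of $\sum x_P\varepsilon_P$, where the $\varepsilon_P=\pm1$ are independent random signs with means $\xi_P$. So \eqref{lower} is Jensen's inequality.

In the second case, $e^{-\xi_Pz}(\cosh z+\xi_P\sinh z)$ is $1+O(|z|^2)$ for $|z|\leq1$, and has modulus at most $3e^{3|z|}$ everywhere. Its modulus is therefore at most $e^{O(|z|^2)}$. With $s=|\sum x_P\xi_P|$, the product defining $\Phi$ thus has modulus at most $\exp(s|y|+O(|y|^2))$. This is $e^{O(m)}$ on the circle $|y|=m/(s+\sqrt m)$. Cauchy's estimate and $m!\leq m^m$ give \eqref{upper}.
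\end{proof}

\begin{lem}\label{short}
If $m\geq2$ is even and $mN\leq2g+1$, then $\E\,S_c^m\ll(mv/e)^{m/2}$.
\end{lem}

\begin{proof}
We extend the average to $\M_{2g+1}$ by positivity, and apply \eqref{lower} with $\xi_P=\chi_D(P)$. By \eqref{orth} only $f=1$ survives, so $\E\,S_c^m\leq\frac32a(1)$. The Taylor coefficients of $\cosh y$ are at most those of $e^{y^2/2}$, so $a(1)\leq m!\,(v/2)^{m/2}/(m/2)!$. Stirling's formula finishes the proof.
\end{proof}

To double this range, we note that \eqref{FE} survives the removal of the squares.

\begin{lem}\label{dual}
Let $d\geq2$ be even, and let $f$ be monic and square-free of degree $n\leq2d$. If $n$ is even, then
\[
q^{-d}\sum_{D\in\A_d}\chi_D(f)=q^{-n/2}\Big(\sum_{V\in\A_{n-d}}\chi_V(f)+O(2^{\omega(f)})\Big).
\]
If $n$ is odd, the left side vanishes.
\end{lem}

\begin{proof}
For odd $n$, multiplying $D$ by a non-square constant changes the sign of the sum. The case $f=1$ is trivial, so let $n\geq2$ be even. For any even integer $j$, the polynomials $cW^2$ of degree less than $j$ (with $W$ monic) correspond bijectively to the polynomials $cW$ of degree less than $j/2$. Moreover $\chi_{cW^2}(f)$ is the indicator of $(cW,f)=1$. These polynomials therefore contribute
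\[
\sum_{h|f}\mu(h)\max\Big\{\frac{q^{j/2}}{|h|},1\Big\}=q^{j/2}\frac{\varphi(f)}{|f|}+O(2^{\omega(f)})
\]
to $\sum_{\deg D<j}\chi_D(f)$. Taking $j=d$ and $j=n-d$, we find the same main term $q^{-d/2}\varphi(f)/|f|$ on both sides of \eqref{FE}. We cancel it and use $q^{-d}\leq q^{-n/2}$.
\end{proof}

We call $S_c$ \emph{normalized} if $|c(n)|\leq1$ for all $n$ and $\sum_n|c(n)|/n\leq1$. In that case $v\leq1$, and \eqref{weil} gives
\begin{equation}\label{pointwise}
|S_c(D)|\leq d\qquad(D\in\A_d).
\end{equation}

\begin{prop}\label{long}
For $0<\delta<1$ there is $K=K(q,\delta)\geq1$ with the following property. If $d,m\geq2$ are even, $dN\leq q^{N/2}$ and $mN\leq(2-\delta)d$, then every normalized sum $S_c$ of length $N$ satisfies
\[
q^{-d}\sum_{D\in\A_d}S_c(D)^m\leq(Km)^{m/2}.
\]
\end{prop}

\begin{proof}
Fix $N$, and let $M(d,m)$ be the supremum of the left side over normalized sums. By \eqref{lower} and Lemma \ref{dual},
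\[
q^{-d}\sum_{D\in\A_d}S_c(D)^m\leq\sum_{d'}q^{-(d+d')/2}\sum_{V\in\A_{d'}}\ \sum_{\deg f=d+d'}a(f)\chi_V(f)+O\Big(\sum_f\frac{|a(f)|2^{\omega(f)}}{\sqrt{|f|}}\Big),
\]
where $d'$ runs over the even integers with $0<d'\leq mN-d$.

The sum in the error term is $\Phi(\xi)$ with $\xi_P=2\operatorname{sgn}(x_P)/\sqrt{|P|}$. Here $|\sum x_P\xi_P|\leq2$, so this sum is at most $e^{O(m)}m^{m/2}$ by \eqref{upper}. The innermost sum in the main term is a Fourier coefficient, in $\theta$, of $\Phi(\xi)$ with $\xi_P=e^{i\theta\deg P}\chi_V(P)$. For each $\theta$, the real and imaginary parts of $\sum x_P\xi_P$ are normalized sums evaluated at $V$. So by \eqref{upper}, the sum over $V$ is at most $e^{O(m)}q^{d'}(M(d',m)+m^{m/2})$. Hence, for an absolute constant $C\geq1$,
\begin{equation}\label{recursion}
M(d,m)\leq C^m\Big(m^{m/2}+\sum_{d'}q^{-(d-d')/2}M(d',m)\Big).
\end{equation}

We now induct on $d$. Let $d_0=d_0(q,\delta)$ be large and $K=\max\{d_0^2,2C^2\}$. For $d\leq d_0$ the claim follows from \eqref{pointwise}, so let $d>d_0$. The first term of \eqref{recursion} contributes at most $\frac12(Km)^{m/2}$.

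Consider a term $d'$ of the sum. Its existence forces $d<mN$, and we have $d-d'\geq\delta d$. Let $m'\geq0$ be the largest even integer with $m'N\leq(2-\delta)d'$. Then $m'\leq m$, since $2d'\leq d+d'\leq mN$. Also, by maximality,
\[
(m-m'-2)N<(2-\delta)(d-d').
\]
We apply \eqref{pointwise} to $m-m'$ factors, and then the inductive hypothesis (or $M(d',0)\leq1$). Using $d^2/m\leq dN\leq q^{N/2}$, we get
\[
\frac{M(d',m)}{(Km)^{m/2}}\leq\frac{d^{m-m'}(Km)^{m'/2}}{(Km)^{m/2}}\leq(dN)^{(m-m')/2}\leq dN\,q^{(2-\delta)(d-d')/4}.
\]
There are fewer than $d$ values of $d'$, and $N\leq d$. So the sum in \eqref{recursion} contributes at most
\[
C^md^3q^{-\delta^2d/4}(Km)^{m/2}.
\]
Since $N\geq2\log_qd$, we have $m\leq d/\log_qd$. Thus $C^md^3q^{-\delta^2d/4}\leq\frac12$ if $d_0$ is large enough, which completes the induction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{A large deviation estimate}
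Fix $0<\delta<1$. For $\delta\log g\leq T\leq g\log q$, put
\[
\kappa=\kappa(T)=\frac{\log(1+T/(g\beta))}{\log T},\qquad H(T)=\kappa T+\delta(1+\kappa)T+\sqrt{2T\log g}.
\]

\begin{prop}\label{tail}
Let $g$ be large in terms of $q$ and $\delta$. For all $\beta>0$, all $t$ and all $T$ as above,
\[
\PP\big(X>H(T)\big)\leq e^{-(1-\delta)T}.
\]
Moreover, $X(D)\leq H(g\log q)$ for every $D\in\HH$.
\end{prop}

\begin{proof}
We use Lemma \ref{logL} with $N=\lceil(2+\delta)g(\log T)/T\rceil$. Since $N\geq g/T$, we have $\lambda\leq\kappa\log T$, and so
\begin{equation}\label{XS}
X\leq\kappa T+S_c+o\big((1+\kappa)T\big).
\end{equation}
Write $c=c_1+c_2$, where $|c_1(n)|\leq\mathbf 1_{n\leq g/T}$ and $|c_2(n)|\leq\mathbf 1_{n>g/T}+2\lambda n/N$.

The sum $S_{c_1}$, which may be empty, has length at most $g/T$ and has $v\leq\log g$. Markov's inequality and Lemma \ref{short} with exponent $2\lfloor T\rfloor$ give
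\begin{equation}\label{first}
\PP\big(S_{c_1}>\sqrt{2T\log g}\big)\ll e^{-T}.
\end{equation}

Next, $\sum_n|c_2(n)|/n\leq1+\log(NT/g)+2\lambda$ and $NT/g\ll\log T$. Hence $S_{c_2}$ becomes normalized after division by $2(1+\kappa)\log T$. Let $d=2g+2$. As $N\geq(2+\delta)\log_qg$, we have $dN\leq q^{N/2}$. Let $m$ be the largest even integer with $mN\leq(2-\delta)d$, so that
\[
m\sim\frac{2-\delta}{2+\delta}\cdot\frac{2T}{\log T}.
\]
Since $\HH\subset\A_d$ and $|\HH|\gg q^d$, Markov's inequality and Proposition \ref{long} give
\begin{equation}\label{second}
\PP\Big(S_{c_2}>\frac\delta2(1+\kappa)T\Big)\ll(Km)^{m/2}\Big(\frac{4\log T}{\delta T}\Big)^m=\exp\Big(-\frac{2-\delta}{2+\delta}T+o(T)\Big).
\end{equation}
The first claim follows from \eqref{XS}, \eqref{first} and \eqref{second}, because $\frac{2-\delta}{2+\delta}>1-\delta$.

For the second claim let $T=g\log q$, and take $N=\lfloor2\log_q(g/\log^2g)\rfloor$ in Lemma \ref{logL}. Again $\lambda\leq\kappa\log T$, so $2g\lambda/N\leq(1+o(1))\kappa T$. Trivially $S_c\ll(1+\lambda)q^{N/2}=o((1+\kappa)T)$, and the claim follows.
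\end{proof}

Let $\mathcal T$ be the set of numbers $g\log q-j$, with $j=0,1,2,\dots$, that are at least $\delta\log g$. To each $D$ we assign the least $T\in\mathcal T$ with $X(D)\leq H(T)$, which exists by Proposition \ref{tail}. A given $T$ occurs with probability $O(g^\delta e^{-(1-\delta)T})$. This is trivial for the least element of $\mathcal T$, and otherwise it follows from $X(D)>H(T-1)$. Therefore
\begin{equation}\label{master}
I_k(\beta,t)\ll g^\delta\sum_{T\in\mathcal T}\exp\Big(\big(k\kappa-1+\delta(1+k+k\kappa)\big)T+k\sqrt{2T\log g}\Big).
\end{equation}
It remains to estimate $\kappa$ in each range. We take $\delta$ small in terms of $k$, $\epsilon$, $b$ and an upper bound for $\alpha$. We will use the inequality
\begin{equation}\label{square}
-\gamma T+k\sqrt{2T\log g}\leq\frac{k^2}{2\gamma}\log g\qquad(\gamma>0).
\end{equation}

\subsection{The range $\beta\gg\max\{g^{-1/k+\epsilon},(\log g)^{1-b}/g\}$}
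We may assume that $\epsilon<1/k$. If $k\geq1$, put $\kappa_0=1/k-\epsilon$. Then $T/(g\beta)\ll Tg^{\kappa_0-1}\ll T^{\kappa_0}$, since $T\ll g$. If $k<1$, put $\kappa_0=\max\{1,b\}$. Then $T/(g\beta)\ll T(\log g)^{b-1}\ll T^{\kappa_0}$, since $T\gg\log g$. In both cases $\kappa\leq\kappa_0+o(1)$ and $k\kappa_0<1$.

For $T>\log g\log\log g$ we have $\sqrt{T\log g}=o(T)$, so these terms of the sum in \eqref{master} total $O(1)$. For each of the remaining $g^{o(1)}$ terms, $T/(g\beta)\ll(\log g)^b\log\log g$ and $\log T\sim\log\log g$, so $\kappa\leq b+o(1)$. Applying \eqref{square} with $\gamma=1-kb-O(\delta)$ proves (i).

\subsection{The range $\beta\geq g^{-O(1)}$}
Here $\kappa\log T\leq\max\{\alpha,0\}\log g+O(1)$. The terms of \eqref{master} with $T\leq g/\log^2g$ are thus at most $e^{o(g)}$. For the other terms $\kappa\leq\max\{\alpha,0\}+o(1)$, so the exponent is at most $(\max\{k\alpha-1,0\}+O(\delta))g\log q$. There are $O(g)$ terms, and (ii) follows.

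\subsection{The range $\beta\leq1/g$ for $k<1$}
Put $\Delta=1/(g\beta)\geq1$ and $\nu=k/(1-k)+\epsilon/2$. If $T\geq\Delta^\nu$, then $\kappa\leq1+1/\nu+o(1)$. Since $k(1+1/\nu)<1$, each such term of \eqref{master} is at most $g^{O(1)}$ by \eqref{square}. Terms with $T<\Delta^\nu$ occur only if $\Delta^\nu>\delta\log g$, so that $\Delta$ is large. Their exponents are then $O(\Delta^\nu\log\Delta)$, hence at most $\Delta^{\nu+\epsilon/2}$. This proves (iii), and completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
We apply Theorem \ref{main} with a sufficiently small number in place of $\epsilon$. For $k\geq1$ we use (i) with $b=0$. This suffices because $k^2/2<k(k+1)/2$, and $k^2/2<5k/4$ when $k<3/2$. For $k<1$ we may assume $\epsilon<3/5$, and we use (i) with $b=1/k-2/5-\epsilon$, for which $k^2/(2(1-kb))<5k/4$. Finally, $\beta\leq g^{-1/k+\epsilon}$ implies $\max\{k\alpha-1,0\}\leq k\alpha-1+k\epsilon$, so (ii) gives \eqref{F3}.
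\end{proof}

\section{Proof of the asymptotic formula}\label{asym}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
Let $\sigma=\Re\beta$ and $F(z)=\E\prod_j(1-z_jz)^{-k}$ for $|z|<1$. The average in the theorem is $F(q^{-\beta})$. Write $F(z)-G(z)=\sum_nR_nz^n$.

On the circle $|z|=q^{-\epsilon\sigma}$, Theorem \ref{main}(i) with $b=0$ gives $F(z)\ll g^{k(k+1)/2}$. The Euler factors of $G$ are $1+\binom k2z^{2\deg P}/|P|+O(|P|^{-2})$, so on this circle $G(z)\ll(1-|z|)^{-|\binom k2|}\ll g^{k(k+1)/2}$ as well. By Cauchy's estimate,
\[
\sum_{n>g}|R_n|q^{-n\sigma}\ll g^{k(k+1)/2}\sum_{n>g}q^{-(1-\epsilon)n\sigma}\ll g^{1+k(k+1)/2}q^{-(1-\epsilon)g\sigma}.
\]

Now let $n\leq g$ and $f\in\M_n$. Detecting square-free $D$ by $\sum_{h^2|D}\mu(h)$, we have
\[
\sum_{D\in\HH}\chi_D(f)=\sum_{(h,f)=1}\mu(h)\sum_{V\in\M_{2g+1-2\deg h}}\chi_V(f).
\]
The inner sum is given by \eqref{orth} when $2\deg h\leq2g+1-n$. For all other $h$, the same formula holds with an error $O(q^{2g}/|h|^2)$. Summing over $h$, we find that
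\[
\E\,\chi_D(f)=\mathbf 1_{f=\square}\prod_{P|f}\frac{|P|}{|P|+1}+O(q^{n/2-g}).
\]
The coefficient of $z^n$ in $F$ is $q^{-n/2}\sum_{f\in\M_n}\tau_{-k}(f)\,\E\,\chi_D(f)$, where $\tau_{-k}$ is multiplicative and $\tau_{-k}(P^j)=(-1)^j\binom kj$. The main terms add up to the coefficient of $z^n$ in $G$. Since $|\binom kj|\leq\binom{k+j-1}j$,
\[
R_n\ll q^{-g}\sum_{f\in\M_n}|\tau_{-k}(f)|\leq q^{-g}[u^n](1-qu)^{-k}\ll q^{n-g}(n+1)^{k-1}.
\]
As $\sigma\leq1$, this gives $\sum_{n\leq g}|R_n|q^{-n\sigma}\ll g^kq^{-g\sigma}$, and the theorem follows.
\end{proof}

\section{The remaining range}\label{remaining}

We end by showing what the part of \eqref{F2} not covered by Corollary \ref{cor} would imply.

\begin{prop}\label{nonvanishing}
Fix $0<k<1/6$, $0<\epsilon\leq1$ and $t\in\mathbb R$. If \eqref{F2} holds at $\beta=g^{-1/k+\epsilon}$, then
\[
\PP\big(L(\tfrac12+it,\chi_D)=0\big)\ll g^{-1+6k}.
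\]
\end{prop}

\begin{proof}
Write $L(\frac12+s,\chi_D)=\sum_{n=0}^{2g}A_nq^{-ns}$ and $B=\sum_n|A_n|$. For $n\leq g$, positivity and \eqref{orth} give
\[
\E\,A_n^2\ll q^{-n}\,\#\{(f_1,f_2)\in\M_n^2:f_1f_2=\square\}\leq n+1.
\]
Also $|A_{2g-n}|=|A_n|$ by \eqref{RH}. Thus $\E\,B^2\ll g^3$ and $\PP(B>g^2)\ll1/g$. If $B\leq g^2$ and $L(\frac12+it,\chi_D)=0$, then
\[
|L(\tfrac12+\beta+it,\chi_D)|\leq\sum_n|A_n|(1-q^{-n\beta})\ll\beta g^3.
\]
By Markov's inequality and \eqref{F2}, this has probability $\ll(\beta g^3)^kI_k(\beta,t)\ll g^{-1+6k}$.
\end{proof}

That this probability tends to $0$ for every $t$ is the case of monic $D$ of odd degree in \cite[Conjecture 1]{KPS}. For $t=0$ it was proved recently by $2$-adic methods: by Koymans, Pagano and Shusterman \cite{KPS} when $q\equiv1\bmod8$, and by Shen \cite{shen} for all odd $q$, with the bound $O(g^{-1/2000})$. As far as we know, it is open for general $t$. Letting $k\to0$ in Proposition \ref{nonvanishing}, the full statement \eqref{F2} would give $O(g^{-1+\epsilon})$ for every $t$.

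\end{document}
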